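\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sharp Bounds for Discrete Polytope Skeletons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F_{P,k}(N)$ be the least number of lattice cells met by dilates of the
$k$-skeleton of a convex polytope $P\subset\R^n$ centered at $N$ lattice
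points.  Menezes found its order when $P$ is a cube.  For every $P$ and $k$, we
prove that $F_{P,k}(N)=N^{\beta+o(1)}$, where $\beta$ is given by an entropy
formula.  The lower bound holds up to a constant when the vertices are
algebraic.  We find the exact order for products and free sums of copies of a
simplex; for the cross-polytope it is $N^{1-2^{-k-1}/n}$.  For every polytope
and almost every choice of its center, $\beta=1-(n-k)/(n(n+1))$.  For
boundaries of polygons and of regular polytopes, we decide exactly when the
digit construction is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset\R^n$ be a convex polytope with the origin in its interior, and
let $0\leq k<n$.  Center a dilate of the $k$-skeleton of $P$ at each of $N$
lattice points, with a radius that may vary from point to point.  How few
lattice cells can these skeletons meet?

Let $P_k$ be the union of the $k$-faces of $P$.  For $x\in\Z^n$ and
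$r\in\N=\{1,2,\ldots\}$, put
\[
 \cS_k(x,r)=\{\lfloor y\rfloor:y\in x+rP_k\},
\]
with the floor taken coordinatewise.  Define $F_{P,k}(N)$ as the smallest size
of $\bigcup_{x\in S}\cS_k(x,r_x)$ over all $N$-point sets $S\subset\Z^n$ and
all radii $r_x\in\N$.  For $P=[-1,1]^n$, this is the function $F_{n,k}$ of
Menezes \cite{Menezes}.  If $P$ has integer vertices, then every point of
$x+rP_k$ is within bounded distance of a lattice point of $x+rP_k$.  In that
case, counting only the lattice points on the skeletons changes $F_{P,k}$ by a
bounded factor.

Write $P=\{y:\ip ay\leq1\text{ for all }a\in A\}$, with one vector $a$ for each
facet, and let $m=|A|$.  Thus $A$ is the vertex set of the polar of $P$.  For a
$j$-face $G$, pick $n-j$ linearly independent vectors $a\in A$ whose facets
contain $G$, and set
\[
 \pi_G(x,r)=\bigl(r+\ip ax\bigr)_a\in\R^{n-j}.
\]
This vector records the affine hull of $x+rG$.  For a finitely supported random
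vector $W=(X,R)$ in $\R^n\times\R$, define
\begin{equation}\label{eq:beta}
 \lambda(X)=\max_{V}\frac{H(X\mid X+V)}{\dim V},
 \qquad
 \beta(P,k)=\inf_{W}\frac{k\lambda(X)+\max_GH(\pi_GW)}{H(X)}.
\end{equation}
Here $H$ is Shannon entropy, $V$ runs over the nonzero subspaces of $\R^n$, $G$
runs over the $k$-faces, and the infimum is over all $W$ with $H(X)>0$.

\begin{theorem}\label{thm:main}
For every $P$ and every $0\leq k<n$,
\[
 F_{P,k}(N)=N^{\beta(P,k)+o(1)}\qquad(N\to\infty).
\]
If the vertices of $P$ have algebraic coordinates, then there is a constant
$c>0$ such that $F_{P,k}(N)\geq cN^{\beta(P,k)}$ for all $N\geq1$.
\end{theorem}

The remaining theorems locate the exponent.  Let $\theta=\theta(P,k)$ be the
minimum, over the $k$-faces $G$, of the proportion of facets that contain $G$.
Let $K$ be the field generated by the coordinates of the vertices of $P$.

\begin{theorem}\label{thm:range}
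For every $P$ and every $0\leq k<n$, the following hold.
\begin{enumerate}
\item[(a)] There are constants $c,C>0$ such that, for all $N\geq1$,
\[
 cN^{1-(n-k)/(n(n+1))}\leq F_{P,k}(N)\leq CN^{1-\theta/n}.
\]
\item[(b)] If $z$ is an interior point of $P$ and $1,z_1,\ldots,z_n$ are
linearly independent over $K$, then
\[
 \beta(P-z,k)=1-\frac{n-k}{n(n+1)}.
\]
In particular, this holds for almost every $z\in P$.
\end{enumerate}
\end{theorem}

Call $A$ \emph{split} if, on each subset of $A$ with at least two points, some
linear functional takes exactly two values.  Every affine image of a subset of
$\{0,1\}^n$ under an invertible map is split.  So is the vertex set of a
trapezoid, a term that includes parallelograms.  Let $\Delta\subset\R^p$ be a
simplex with barycenter $0$.  The \emph{free sum} of $s$ copies of $\Delta$ is
the convex hull of the copies placed in the $s$ factors of $(\R^p)^s$.

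\begin{theorem}\label{thm:sharp}
There are constants $c,C>0$ such that
\[
 cN^{1-\theta/n}\leq F_{P,k}(N)\leq CN^{1-\theta/n}\qquad(N\geq1)
\]
in each of the following cases.
\begin{enumerate}
\item[(a)] $P$ is the product of $s$ copies of $\Delta$, and $0\leq k<n=ps$.
Here $\theta=(n-k)/(n+s)$.
\item[(b)] $P$ is the free sum of $s$ copies of $\Delta$, and $0\leq k<n=ps$.
Here $\theta=(p-v)(p+1)^{-u-1}$, where $k=up+v$ and $0\leq v<p$.
\item[(c)] $A$ is split and $k=n-1$.  Here $\theta=1/m$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:strict}
Suppose that $A$ contains five points in a $2$-plane, or four points in a
$2$-plane that do not form a trapezoid.  Then $\beta(P,n-1)<1-1/(mn)$.

Consequently, a polygon has $\beta(P,1)=1-1/(2m)$ if and only if it is a
triangle or a quadrilateral with the origin on a diagonal.  A regular polytope
centered at the origin has $\beta(P,n-1)=1-1/(mn)$ if and only if it is a
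simplex, a cube, or a cross-polytope.
\end{theorem}

The case $p=1$ of Theorem~\ref{thm:sharp}(a) is the theorem of Menezes
\cite[Theorem~1.1]{Menezes}: for the cube, $F_{P,k}(N)$ has order
$N^{1-(n-k)/(2n^2)}$.  That result removed the losses in the lower bounds of
Keleti, Nagy, and Shmerkin \cite{KNS} and of Thornton \cite{Thornton}.
Thornton also settled the vertices of the cross-polytope
\cite[Theorems~1.9 and~1.10]{Thornton}, which is the case $p=1$, $k=0$ of
Theorem~\ref{thm:sharp}(b).  For other polytopes, the closest work is that of
Cowen-Breen, Karangozishvili, Varadarajan, and Wang
\cite[Theorems~4.8 and~4.10]{CKVW}.  They consider sets that contain a boundary
around every point of $[0,1]^n$, and place the least Minkowski dimension
between $n-1/(n+1)$ and $n-1/m$.  These bounds agree only for simplices.
Theorem~\ref{thm:range}(a) is a finite version for all $k$ and arbitrary sets
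of centers.  The other results show when its two sides are attained.

For example, the $k$-skeletons of the three regular families have exponents
\[
 1-\frac{n-k}{n(n+1)}\ \text{(simplex)},\quad
 1-\frac{n-k}{2n^2}\ \text{(cube)},\quad
 1-\frac{1}{2^{k+1}n}\ \text{(cross-polytope)}.
\]
Thus a subset of $\Z^3$ that contains a lattice $\ell^1$-sphere of positive
integer radius around each of $N$ points has at least $cN^{23/24}$ elements,
and this is sharp.  For square boundaries, moving the center to a generic point
lowers the exponent from $7/8$ to $5/6$.

The lower bounds come from counting the flats that carry the faces.  Entropy
inequalities give this count when the centers lie in one box.  A linearization
lemma lets us apply exact inequalities to rounded data, even when $P$ has
transcendental coordinates.  An argument with nested dyadic tiles then combines
all scales at the cost of a constant.  The upper bounds use digits, random
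linear combinations, and random sets biased by Riesz products.

\section{Counting lemmas}

Logarithms are to base $e$, and entropies are taken only of variables with
finitely many values.  The letters $c,C$ denote positive constants that may
depend on $P$, $k$, and other fixed parameters.  We say that $Y$ \emph{almost
determines} $Y'$ if each value of $Y$ is compatible with at most $C$ values of
$Y'$.  Then $H(Y'\mid Y)\leq C$.

We use Shearer's inequality \cite{CGFS} in the following form.  If $J$ is a
uniformly random $j$-subset of $\{1,\ldots,d\}$, then
\begin{equation}\label{eq:shearer}
 \mathbb E_J\,H\bigl((Y_i)_{i\in J}\bigr)\geq\frac jd\,H(Y_1,\ldots,Y_d).
\end{equation}
The same holds with all entropies conditioned on a further variable.

For $E\subset\R^d$, let $\cN(E)=|\{\lfloor y\rfloor:y\in E\}|$ be the number of
unit cells that $E$ meets.  A translation or a fixed invertible linear map
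changes $\cN(E)$ by a bounded factor.

\begin{lemma}[Rounding]\label{lem:round}
Let $T\subset\R^n$ be finite and nonempty, let $r_x\geq0$ for $x\in T$, and put
$E=\bigcup_{x\in T}(x+r_xP_k)$.  Then
\[
 F_{P,k}(N)\leq C\,\lceil N/\cN(T)\rceil\,\cN(E).
\]
In particular, replacing $P$ by an invertible linear image changes $F_{P,k}$ by
a bounded factor.
\end{lemma}

\begin{proof}
Keep one point $x\in T$ from each cell that $T$ meets.  Replace $(x,r_x)$ by
$(\lfloor x\rfloor,\lfloor r_x\rfloor+1)$.  Each point of each skeleton moves a
bounded distance.  Now take $\lceil N/\cN(T)\rceil$ translates with disjoint
sets of centers.  For the last claim, apply this to the linear image of an
optimal configuration.
\end{proof}

We need coordinates on the field $K$.  Since $K$ is finitely generated,
$K=\Q(\tau_1,\ldots,\tau_e,\omega)$, where $e\geq0$, the $\tau_i$ are
algebraically independent, and $\omega$ is algebraic over $\Q(\tau)$, of degree
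$d$ say.  After rescaling $\omega$, its monic minimal polynomial has
coefficients in $\Z[\tau]$.  Put $\cO=\Z[\tau,\omega]$.  The maps $\pi_G$ have
entries in $K$, so a common nonzero multiple of them has entries in $\cO$.

Let $\omega_0^*,\ldots,\omega_{d-1}^*$ be the basis of $K$ over $\Q(\tau)$ dual
to $1,\omega,\ldots,\omega^{d-1}$ under the trace form.  For
$\mu=(\gamma,i)\in\Z^e\times\{0,\ldots,d-1\}$, set
\[
 b_\mu=\tau^\gamma\omega^i,\qquad b_\mu^*=\tau^{-\gamma}\omega_i^*.
\]
Each of these two families is linearly independent over $\Q$.  If $t\in\cO$,
then $t\omega^i=\sum_jq_{ij}\omega^j$ with $q_{ij}\in\Z[\tau]$, and duality
gives $t\omega_j^*=\sum_iq_{ij}\omega_i^*$.  Hence
\begin{equation}\label{eq:band}
 tb_\mu=\sum_\nu t_{\mu\nu}b_\nu,
 \qquad
 tb_\nu^*=\sum_\mu t_{\mu\nu}b_\mu^*,
\end{equation}
where $t_{(\gamma,i),(\gamma',j)}$ is the coefficient of
$\tau^{\gamma'-\gamma}$ in $q_{ij}$.  These integers are bounded, and they
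vanish unless $|\gamma-\gamma'|$ is bounded.  For $D\in\N$, let
\[
 I_D=\{1,\ldots,D\}^e\times\{0,\ldots,d-1\}.
\]

\begin{lemma}[Linearization]\label{lem:linear}
Fix $\eps>0$ and finitely many linear forms $\ell$ on $\R^{n+1}$ with
coefficients in $\cO$.  For every finite nonempty $U\subset\Z$, there are a map
$f:\R\to\R$ and a set $E\subset\R$ such that $|E|\leq C|U|^\eps$, the map $f$
is at most $C$-to-one on $U$, and
\begin{equation}\label{eq:linear}
 \ell\bigl(f(w_1),\ldots,f(w_{n+1})\bigr)-f\bigl(\lfloor\ell(w)\rfloor\bigr)\in E
\end{equation}
for each of the forms and every $w\in\R^{n+1}$.  If $e=0$, one may take
$\eps=0$.
\end{lemma}

\begin{proof}
Suppose first that $e=0$.  The real and complex embeddings of $K$ realize $\cO$
as a lattice in $\R^d$.  So each $u\in\R$ is within $C$ of some $f(u)\in\cO$
whose other conjugates have modulus at most $C$.  This map is at most
$C$-to-one on $\Z$.  The left side of \eqref{eq:linear} is an element of $\cO$
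with all its conjugates bounded, so it lies in a fixed finite set.

Now let $e\geq1$.  Take large integers $D$ and $M$, and put $I=I_D$.  Let
$g(u)\in\{0,\ldots,M-1\}$ be the residue of $\lfloor Mu\rfloor$ modulo $M$.
For $0\leq\xi\leq\xi_0=(M\max_{\mu\in I}|b_\mu|)^{-1}$, define
\[
 f_\xi(u)=\sum_{\mu\in I}g(\xi b_\mu u)\,b_\mu^*\in K.
\]
Write $\ell(w)=\sum_it^{(i)}w_i$ and $v=\lfloor\ell(w)\rfloor$.  By
\eqref{eq:band}, the left side of \eqref{eq:linear} for $f_\xi$ equals
$\sum_\mu z_\mu b_\mu^*$, where
\[
 z_\mu=\sum_i\sum_{\nu\in I}t^{(i)}_{\mu\nu}\,g(\xi b_\nu w_i)
       -\mathbf 1_{\mu\in I}\,g(\xi b_\mu v).
\]
In the rest of this paragraph, implied constants do not depend on $D$ or $M$.
Each $z_\mu$ is an integer of size $O(M)$.  Call $\mu\in I$ interior if all
$\nu$ with some $t^{(i)}_{\mu\nu}\neq0$ lie in $I$.  For such $\mu$, the first
identity in \eqref{eq:band} gives
\[
 z_\mu\in M\xi b_\mu\bigl(\ell(w)-v\bigr)+O(1)+M\Z=O(1)+M\Z.
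\]
Thus $z_\mu$ has $O(1)$ possible values.  Only $O(|I|/D)$ other indices can
have $z_\mu\neq0$.  Hence $f_\xi$ satisfies \eqref{eq:linear} with a set $E_0$
that does not depend on $\xi$ and has
\[
 \log|E_0|=O\bigl(|I|(1+D^{-1}\log M)\bigr).
\]
Fix $D$ and $M>3$ so large that $\log|E_0|\leq\frac\eps2|I|\log(M/3)$.

If $f_\xi(u)=f_\xi(u')$, then $\xi b_\mu(u-u')$ is within $1/M$ of an integer
for every $\mu\in I$.  Choose $\xi$ uniformly from $[0,\xi_0]$.  Since the
$b_\mu$ are independent over $\Q$, the Kronecker--Weyl theorem shows that the
probability of the latter event tends to $(2/M)^{|I|}$ as $|u-u'|\to\infty$.
It is therefore at most $(3/M)^{|I|}$ once $|u-u'|\geq C$.  Set
\[
 J=1+\left\lfloor\frac{2\log|U|}{|I|\log(M/3)}\right\rfloor.
\]
Then $|U|^2(3/M)^{J|I|}<1$.  By the union bound, there are
$\xi_1,\ldots,\xi_J$ such that any two points of $U$ at distance at least $C$
are separated by some $f_{\xi_j}$.  Choose real numbers
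$\zeta_1,\ldots,\zeta_J$ linearly independent over $K$, and put
$f=\sum_j\zeta_jf_{\xi_j}$.  The fibers of $f$ on $U$ have bounded diameter.
Moreover, \eqref{eq:linear} holds with $E=\sum_j\zeta_jE_0$, and
$|E|\leq|E_0|^J\leq|E_0|\,|U|^\eps$.
\end{proof}

\section{Face projections}

The kernel of $\pi_G$ is $K_G=\operatorname{span}\{(-y,1):y\in G\}$.  In
particular, $\pi_G(y,0)=\pi_G(x,r)$ for all $y\in x+rG$.  We set $\pi_P=0$.

For $L\in\N$, an \emph{$L$-configuration} is a nonempty set
$\Omega=\{(x,r_x):x\in T\}$ with $T\subset\{0,\ldots,L-1\}^n$ and $r_x\in\Z$.
Call $\alpha$ \emph{admissible} if there is a $c>0$ such that
\begin{equation}\label{eq:adm}
 L^k\max_G\cN(\pi_G\Omega)\geq c|\Omega|^\alpha
\end{equation}
for all $L$ and all $L$-configurations $\Omega$.  The maximum is over the
$k$-faces.  In the next three proofs, $W=(X,R)$ is uniform on $\Omega$, so that
\[
 H(W)=H(X)=\log|\Omega|\leq n\log L.
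\]

\begin{lemma}[Entropy exponent]\label{lem:transfer}
Every $\alpha<\beta(P,k)$ is admissible.  If the vertices of $P$ are algebraic,
then $\beta(P,k)$ is admissible.
\end{lemma}

\begin{proof}
Rescale the maps $\pi_G$ so that their entries lie in $\cO$.  Let $U$ be the
set of all coordinates of points of $T$; then $|U|\leq\min\{L,n|\Omega|\}$.
Apply Lemma~\ref{lem:linear} to $U$ and the rows of the $\pi_G$.  Obtain
$W'=(X',R')$ by applying $f$ to each coordinate of $W$.

Since $f$ is at most $C$-to-one on $U$, we have $H(X')\geq\log|\Omega|-C$.
Some projection onto $j$ coordinates is injective on each coset of a given
$j$-dimensional subspace.  As $X'\in f(U)^n$, this gives
$\lambda(X')\leq\log L$.  By \eqref{eq:linear}, $\pi_GW'$ takes at most
$|E|^n\cN(\pi_G\Omega)$ values.  The definition of $\beta$, applied to $W'$,
now yields
\[
 k\log L+\max_G\log\cN(\pi_G\Omega)\geq(\beta(P,k)-n\eps)\log|\Omega|-C.
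\]
In the algebraic case, $e=0$ and we may take $\eps=0$.
\end{proof}

\begin{lemma}[Flags of faces]\label{lem:flag}
The exponent $1-(n-k)/(n(n+1))$ is admissible.
\end{lemma}

\begin{proof}
For each face $G$, put $Y_G=\lfloor\pi_GW\rfloor$ and $u(G)=H(W)-H(Y_G)$.
Suppose that $G$ has dimension $j\geq1$.  The vectors $(-y,1)$ with $y\in G$
generate a pointed cone in the $(j+1)$-dimensional space $K_G$.  Hence $G$ has
facets $G_0,\ldots,G_j$ with $\bigcap_iK_{G_i}=\{0\}$.  The variables $Y_{G_i}$
together almost determine the integer vector $W$, and each of them almost
determines $Y_G$.  Therefore
\[
 u(G)\leq\sum_{i=0}^jH(Y_{G_i}\mid Y_G)+C
     \leq\sum_{i=0}^j\bigl(u(G)-u(G_i)\bigr)+C.
\]
So some $G_i$ has $u(G_i)\leq\frac{j}{j+1}u(G)+C$.  Starting from $u(P)=H(W)$,
we descend to a $k$-face $G$ with $u(G)\leq\frac{k+1}{n+1}H(W)+C$.  Thus
$\cN(\pi_G\Omega)\geq c|\Omega|^{(n-k)/(n+1)}$.  Multiply by
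$L^k\geq|\Omega|^{k/n}$.
\end{proof}

\begin{lemma}[Split normals]\label{lem:split}
If $A$ is split and $k=n-1$, then $1-1/(mn)$ is admissible.
\end{lemma}

\begin{proof}
Put $Z_a=\lfloor R+\ip aX\rfloor$.  For each of the finitely many subspaces $V$
used below, fix a basis, and let $X_V$ list the integer parts of the inner
products of $X$ with the basis vectors.  Counting values and fibers gives
\begin{equation}\label{eq:XV}
 H(X)-(n-\dim V)\log L-C\leq H(X_V)\leq\dim V\log L+C.
\end{equation}
For nonempty $A'\subset A$, let $V(A')$ be the span of $A'-A'$, and set
\[
 g(A')=H(Z_a\mid X_{V(A')})
\]
for some $a\in A'$.  Another choice of $a$ changes $g(A')$ by at most $C$.

If $|A'|\geq2$, write $A'=A_0\sqcup A_1$, where the parts are the two level
sets of a linear functional.  Put $V=V(A_0)+V(A_1)$ and $V'=V(A')$, and take
$a_i\in A_i$.  The functional vanishes on $V$ but not on $a_1-a_0$, so
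$V'=V\oplus\R(a_1-a_0)$.  Hence $(Z_{a_0},Z_{a_1},X_V)$ almost determines
$(Z_{a_0},X_{V'})$, and
\begin{align*}
 g(A_0)+g(A_1)
 &\geq H(Z_{a_0},Z_{a_1}\mid X_V)-C\\
 &\geq g(A')+H(X_{V'})-H(X_V)-C\\
 &\geq g(A')+H(X)-(n-1)\log L-C.
\end{align*}
The last step uses \eqref{eq:XV}.  It takes $m-1$ such divisions to reduce $A$
to singletons.  Since $g(A)\geq0$,
\[
 \sum_{a\in A}H(Z_a)\geq(m-1)\bigl(H(X)-(n-1)\log L\bigr)-C.
\]
Therefore
\begin{align*}
 (n-1)\log L+\max_aH(Z_a)
 &\geq\Bigl(1-\frac1m\Bigr)H(X)+\frac{n-1}{m}\log L-C\\
 &\geq\Bigl(1-\frac1{mn}\Bigr)H(X)-C.\qedhere
\end{align*}
\end{proof}

In the next two lemmas, $W=(X,R)$ is any finitely supported random vector.  The
first extends the midpoint and Shearer argument of \cite{Menezes}.

\begin{lemma}[Products]\label{lem:product}
If $P$ is the product of $s$ copies of $\Delta$, then $\theta=(n-k)/(n+s)$ and
\begin{equation}\label{eq:pure}
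 \max_GH(\pi_GW)\geq\frac{n-k-\theta}{n}\,H(X).
\end{equation}
\end{lemma}

\begin{proof}
The polytope is simple and has $m=s(p+1)=n+s$ facets.  This gives the value of
$\theta$.

Let $\rho$ be a linear map of $\R^p$ that permutes the vertices of $\Delta$ in
one cycle.  It fixes no nonzero vector.  Let $V_1=\{(y,\ldots,y):y\in\R^p\}$.
For $2\leq i\leq s$, obtain $V_i$ from $V_1$ by applying $\rho$ in the $i$th
factor.  Then $V_1+V_i$ contains the $i$th factor.  It follows that the $V_i$
span $\R^n$, so their sum is direct.  The chain rule for the components of $X$
gives $\sum_iH(X\mid X+V_i)\leq H(X)$.  Choose $V=V_i$ with
$H(X\mid X+V)\leq H(X)/s$.

The space $V$ contains affinely independent vertices $v_0,\ldots,v_p$ of $P$.
The vectors $(-v_j,1)$ form a basis of $V\times\R$.  In this basis, the map
$(x,r)\mapsto x+rv_j$ forgets exactly one coordinate.  By \eqref{eq:shearer},
some $v=v_j$ satisfies
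\[
 H(X+Rv\mid X+V)\geq\frac p{p+1}H(X\mid X+V).
\]
Since $X+Rv$ determines $X+V$,
\[
 H(X+Rv)\geq H(X)-\frac{H(X\mid X+V)}{p+1}\geq\Bigl(1-\frac1m\Bigr)H(X).
\]
Exactly $n$ facets contain $v$, and their forms $R+\ip aX$ determine $X+Rv$.
Any $n-k$ of these forms make up $\pi_GW$ for a $k$-face $G$.  A second
application of \eqref{eq:shearer} proves \eqref{eq:pure}.
\end{proof}

\begin{lemma}[Free sums]\label{lem:sum}
Let $P$ be the free sum of $s$ copies of $\Delta$, and write $k=up+v$ with
$0\leq v<p$.  Then $\theta=(p-v)(p+1)^{-u-1}$, and \eqref{eq:pure} holds.
\end{lemma}

\begin{proof}
Let $a_0,\ldots,a_p$ be the vertices of the polar of $\Delta$.  The polar of
$P$ is a product of simplices, and $A=\{a_0,\ldots,a_p\}^s$.  Thus the
$k$-faces $G$ correspond to tuples of nonempty sets
$J_1,\ldots,J_s\subset\{0,\ldots,p\}$ with $\sum_i(p+1-|J_i|)=k+1$.  Write
$X=(X_1,\ldots,X_s)$ with $X_i\in\R^p$.  Then $\pi_GW$ carries the same
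information as the list
\begin{equation}\label{eq:list}
 R+\sum_{i=1}^s\ip{a_{j_i}}{X_i}\qquad(j_1\in J_1,\ldots,j_s\in J_s).
\end{equation}
The proportion of facets that contain $G$ is $\prod_i\alpha_i$, where
$\alpha_i=|J_i|/(p+1)$.  By concavity of the logarithm, the minimum occurs when
at most one $|J_i|$ lies strictly between $1$ and $p+1$.  So it is attained by
\[
 |J_i|=p+1\quad(i<s-u),\qquad |J_{s-u}|=p-v,\qquad |J_i|=1\quad(i>s-u).
\]
This gives the value of $\theta$.  Fix these sizes.

Order the factors greedily, so that at each step
$d_i=H(X_i\mid X_1,\ldots,X_{i-1})$ is as large as possible.  Then
$d_1\geq\cdots\geq d_s$ and $\sum_id_i=H(X)$.  Choose the sets $J_i$
independently and uniformly with the given sizes, and put
\[
 h_i=\mathbb E_G\,H(\pi_GW\mid X_1,\ldots,X_i)\qquad(0\leq i\leq s).
\]
We claim that
\begin{equation}\label{eq:step}
 h_{i-1}\geq\alpha_i(d_i+h_i)\qquad(1\leq i\leq s).
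\end{equation}
Fix all the sets except $J_i$.  For $0\leq j\leq p$, let $U_j$ be the list
\eqref{eq:list} with $J_i$ replaced by $\{j\}$.  Then $\pi_GW$ is equivalent to
$(U_j)_{j\in J_i}$.  The full family $(U_0,\ldots,U_p)$ determines the numbers
$\ip{a_j-a_0}{X_i}$, and hence $X_i$.  Given $X_i$, any one $U_j$ determines
all the others.  Thus
\[
 H(U_0,\ldots,U_p\mid X_1,\ldots,X_{i-1})=d_i+H(\pi_GW\mid X_1,\ldots,X_i)
\]
for every choice of $J_i$.  Apply \eqref{eq:shearer} to $J_i$ and average over
the other sets.  This proves \eqref{eq:step}.

Iterating gives $h_0\geq\sum_iw_id_i$, where $w_i=\alpha_1\cdots\alpha_i$.
Both $(w_i)$ and $(d_i)$ are nonincreasing, so Chebyshev's sum inequality gives
$h_0\geq s^{-1}H(X)\sum_iw_i$.  Finally,
\[
 p\sum_{i=1}^sw_i
 =p(s-u-1)+\frac{p-v}{p+1}\bigl(p+1-(p+1)^{-u}\bigr)
 =n-k-\theta.\qedhere
\]
\end{proof}

\section{The lower bound}

For the cube, Menezes \cite{Menezes} divides the radii at a multiple of
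$N^{1/n}$ and inducts on $N$.  That argument uses a count of flats that does
not involve the box containing the centers.  Since \eqref{eq:adm} does involve
the box, we sum over all dyadic scales instead.

\begin{proposition}\label{prop:lower}
If $\alpha\in(0,1)$ is admissible, then $F_{P,k}(N)\geq cN^\alpha$ for all
$N\geq1$.
\end{proposition}

\begin{proof}
Let $B=\bigcup_{x\in S}\cS_k(x,r_x)$ with $|S|=N$.  If $k=0$, translate $S$
into some box $\{0,\ldots,L-1\}^n$.  For a vertex $v$, the vector $\pi_v(x,r)$
is a fixed invertible linear image of $x+rv$.  So \eqref{eq:adm} gives the
result at once.

Assume that $k\geq1$, and put $q=1/\alpha$.  All dyadic cubes below are
half-open.  For a dyadic cube $Q\subset\R^n$ of side $L_Q\geq1$, let
\[
 \Omega_Q=\{(x,r_x):x\in S\cap Q,\ L_Q\leq r_x<2L_Q\}.
\]
Each center occurs in exactly one $\Omega_Q$.  By \eqref{eq:adm},
\begin{equation}\label{eq:sumQ}
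 N\leq C\sum_G\sum_Q\bigl(L_Q^k\,\cN(\pi_G\Omega_Q)\bigr)^q.
\end{equation}
It suffices to bound the inner sum by $C|B|^q$ for a fixed $k$-face $G$.

Choose a linear map $\varphi:\R^n\to\R^k$ such that
$\Psi(y)=(\varphi(y),\pi_G(y,0))$ is invertible.  Then
\[
 \Psi(x+rG)=\bigl(\varphi(x)+r\varphi(G)\bigr)\times\{\pi_G(x,r)\},
\]
and $\varphi(G)$ has nonempty interior.  Hence there is a power of two
$\delta>0$ such that $\varphi(x)+r\varphi(G)$ contains a dyadic cube of side
$\delta L_Q$ whenever $(x,r)\in\Omega_Q$.  For each
$z\in\lfloor\pi_G\Omega_Q\rfloor$, choose one $(x,r)\in\Omega_Q$ with
$\lfloor\pi_G(x,r)\rfloor=z$ and one such dyadic cube $D$.  Call
$D\times(z+[0,1)^{n-k})$ a \emph{tile}, and let $\cT_Q$ be the family of tiles
chosen for $Q$.  Their total volume is
\[
 a_Q=\delta^kL_Q^k\,\cN(\pi_G\Omega_Q).
\]

All tiles lie within bounded distance of $\Psi(B)$, so their union has volume
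$\Lambda\leq C|B|$.  Any two tiles are nested or disjoint.  A tile belongs to
at most $C$ families $\cT_Q$: its volume determines $L_Q$, and it lies within
$CL_Q$ of $\Psi(Q)$.

Each tile lies in a unique maximal tile.  Say that it has \emph{depth} $j$ if
the ratio of their volumes is $2^{-kj}$.  Let $a_{Q,j}$ be the total volume of
the tiles of depth $j$ in $\cT_Q$.  The tiles of $\cT_Q$ have distinct labels
$z$, so a maximal tile contains at most one of them.  Also, distinct tiles of
equal depth are disjoint.  These two facts give
\[
 a_{Q,j}\leq2^{-kj}\Lambda,
 \qquad
 \sum_Qa_{Q,j}\leq C\Lambda.
\]
By Minkowski's inequality,
\[
 \Bigl(\sum_Qa_Q^q\Bigr)^{1/q}
 \leq\sum_{j\geq0}\Bigl(\sum_Qa_{Q,j}^q\Bigr)^{1/q}
 \leq C\Lambda\sum_{j\geq0}2^{-kj(1-\alpha)}
 \leq C|B|.
\]
With \eqref{eq:sumQ}, this gives $N\leq C|B|^q$.
\end{proof}

\section{The upper bound}

The first construction assigns one digit of the radius to each facet.  The idea
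comes from \cite{KNS,Thornton}; see \cite{CKVW} for boundaries of polytopes.

\begin{proposition}[Digit construction]\label{prop:digits}
For all $N\geq1$, we have $F_{P,k}(N)\leq CN^{1-\theta/n}$.
\end{proposition}

\begin{proof}
Write $A=\{a_1,\ldots,a_m\}$ and $h=1+\lceil N^{1/(mn)}\rceil$.  Given
$x\in\{0,\ldots,h^m-1\}^n$, choose real numbers $r_m,\ldots,r_1$ in this order
so that
\[
 0\leq r_i<h^i,\qquad \ip{a_i}x+r_i+\cdots+r_m\in h^i\Z.
\]
Let $r=r_1+\cdots+r_m$.  Then the $i$th facet of $x+rP$ lies in
\[
 E_i=\{y:\ip{a_i}y\in h^i\Z+[0,2h^{i-1}]\}.
\]
Divide a cube of side $h^i$ into $h^n$ cubes of side $h^{i-1}$.  The set $E_i$
meets at most $Ch^{n-1}$ of them.  All the skeletons lie in $C$ grid cubes of
side $h^m$.  Subdividing these $m$ times, we see that the intersection of any
$t$ of the sets $E_i$ meets at most $Ch^{mn-t}$ of the resulting unit cells.
Each $k$-face lies in at least $\theta m$ facets.  So the skeletons meet at
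most $Ch^{mn-\theta m}$ cells.  There are $h^{mn}\geq N$ centers, and
Lemma~\ref{lem:round} finishes the proof.
\end{proof}

The second construction turns a random vector into a configuration.  Green and
Ruzsa \cite{GreenRuzsa} use tensor powers and random projections in a similar
way for the arithmetic Kakeya problem.

\begin{proposition}[Random combinations]\label{prop:upper}
We have $F_{P,k}(N)\leq N^{\beta(P,k)+o(1)}$.
\end{proposition}

\begin{proof}
Fix $W=(X,R)$ with $H(X)>0$.  Adding a constant to $R$ changes none of the
entropies, so assume that $R\geq0$.  Put $\lambda=\lambda(X)$,
$h=\max_GH(\pi_GW)$, and
\[
 q=\lceil\log N/H(X)\rceil,\qquad L=e^{q\lambda}.
\]
Take a sequence of length $q$ in which each value $w$ of $W$ occurs
$q\Pr(W=w)+O(1)$ times, and let $\mathcal W$ be the set of its rearrangements.
By Stirling's formula, applying a map $\psi$ to every term produces
$e^{qH(\psi(W))+o(q)}$ distinct sequences.  In particular, the set $\mathcal X$
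of sequences of centers has $e^{qH(X)+o(q)}$ elements.

Let $V$ be one of the finitely many nonzero subspaces spanned by differences of
values of $X$.  By symmetry, the classes of $\mathcal X$ under termwise
congruence modulo $V$ have equal size.  That size is
\[
 e^{qH(X\mid X+V)+o(q)}\leq L^{\dim V}e^{o(q)}.
\]

Choose $\xi_1,\ldots,\xi_q$ independently and uniformly from $[0,L]$.  Suppose
that $(x_i),(x_i')\in\mathcal X$ and that the differences $x_i-x_i'$ span $V$.
Select a basis of $V$ among these differences, and condition on the remaining
$\xi_i$.  This shows that $\sum_i\xi_ix_i$ and $\sum_i\xi_ix_i'$ lie in the
same cell with probability at most $CL^{-\dim V}$.  Hence the expected number
of pairs that share a cell, including equal pairs, is at most
$|\mathcal X|e^{o(q)}$.  Fix $(\xi_i)$ with at most this many pairs.  By
Cauchy--Schwarz, the centers $\sum_i\xi_ix_i$ meet at least
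$|\mathcal X|e^{-o(q)}=N^{1-o(1)}$ cells.

For each center, choose a sequence $(w_i)\in\mathcal W$ that produces it, and
take the last coordinate of $\sum_i\xi_iw_i$ as its radius.  The vector
$\pi_G(\sum_i\xi_iw_i)$ depends only on the sequence $(\pi_Gw_i)$.  So the
skeletons lie in $e^{qh+o(q)}$ flats of dimension $k$, and also in a box of
side $CqL$.  They meet at most $e^{q(h+k\lambda)+o(q)}$ cells.  By
Lemma~\ref{lem:round},
\[
 F_{P,k}(N)\leq N^{(h+k\lambda)/H(X)+o(1)}.
\]
Take the infimum over $W$.
\end{proof}

For a generic center we use polynomials in the coordinates of $P$.  This device
appears in real interference alignment \cite{MOMK} and in Tao's work on slopes
of high rational complexity \cite{Tao}.

\begin{lemma}[Generic centers]\label{lem:generic}
If $z$ is as in Theorem~\ref{thm:range}(b), then
$\beta(P-z,k)\leq k/n+(n-k)/(n+1)$.
\end{lemma}

\begin{proof}
Rescale the maps $\pi_G$ of $P$ so that their entries lie in $\cO$.  Let
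\[
 \Gamma=\Bigl\{\sum_{\mu\in I_D}j_\mu b_\mu:j_\mu\in\{0,\ldots,M-1\}\Bigr\},
 \qquad |\Gamma|=M^{|I_D|}.
\]
Let $(Y,R)$ be uniform on $\Gamma^{n+1}$, and put $X=Y+Rz$.  Since
$X+R(G-z)=Y+RG$, the projection of $(X,R)$ for the face $G-z$ is equivalent to
$\pi_G(Y,R)$.  By \eqref{eq:band}, each coordinate of $\pi_G(Y,R)$ is a
combination of a fixed set of $(1+O(1/D))|I_D|$ elements $b_\nu$, with integer
coefficients of size $O(M)$.  Given $\eps>0$, we may therefore choose $D$ and
$M$ so that
\[
 H(\pi_G(Y,R))\leq(n-k)(1+\eps)\log|\Gamma|
\]
for every $k$-face $G$.

Let $V\subset\R^n$ be a subspace of dimension $j$, where $0\leq j<n$.  The
space $\widetilde V=\{(y,r):y+rz\in V\}$ has dimension $j+1$ and contains
$(-z,1)$.  We claim that $\widetilde V\cap K^{n+1}$ has dimension at most $j$
over $K$.  Otherwise it would span $\widetilde V$ over $\R$, and a nonzero
linear form with coefficients in $K$ would vanish on $\widetilde V$.  It would
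then vanish at $(-z,1)$, contrary to the hypothesis on $z$.

By the claim, each coset of $\widetilde V$ contains at most $|\Gamma|^j$ points
of $\Gamma^{n+1}$.  The case $j=0$ gives $H(X)=(n+1)\log|\Gamma|$.  The other
cases give $H(X\mid X+V)\leq j\log|\Gamma|$, so $\lambda(X)=H(X)/n$.
Substitute in \eqref{eq:beta} and let $\eps\to0$.
\end{proof}

The last construction improves on the digits.  Its starting point is the use of
random sets to cover translates of patterns, as in \cite{ABS,CKVW}.  We bias
the random sets so that the facets become positively correlated.  For a uniform
limit $\Phi$ of trigonometric polynomials on $\R^n$, let $\mathcal M(\Phi)$ be
the limit of its averages over $[0,t]^n$ as $t\to\infty$.

\begin{lemma}[A positive correlation]\label{lem:bias}
Let $A'\subset A$ be a set of four or five points as in
Theorem~\ref{thm:strict}.  There are nonzero real numbers $\kappa_a$, for
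$a\in A'$, and an $\eps\in(0,1/2)$ with the following property.  Put
$\Sigma=\{\sigma\in\{-1,0,1\}^{A'}:\sigma\cdot\kappa=0\}$ and
\[
 \Phi(x)=\sum_{\sigma\in\Sigma}\Bigl(\frac\eps2\Bigr)^{|\sigma|}
 \cos\Bigl(\sum_{a\in A'}\sigma_a\kappa_a\ip ax\Bigr),
\]
where $|\sigma|$ is the size of the support.  Then $\Phi\geq1/2$ and
$\mathcal M(\log\Phi)>0$.
\end{lemma}

\begin{proof}
Consider the space of vectors $\kappa$ with $\sum_a\kappa_a=0$ and
$\sum_a\kappa_aa=0$.  Its orthogonal complement consists of the affine
functions on $A'$.  Choose $\kappa$ in this space, outside finitely many proper
subspaces, so that every $\sigma\in\Sigma$ is an affine function.  The points
of $A'$ are vertices of a polytope, so no three are collinear.  Hence every
nonzero $\sigma\in\Sigma$ has $|\sigma|\geq|A'|-2$.  In particular, no
$\kappa_a$ vanishes, and $\Phi=1+O(\eps^2)$.

The terms $\sigma=\pm(1,\ldots,1)$ are constant, and all terms have nonnegative
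mean.  Thus
\[
 \mathcal M(\Phi-1)\geq2(\eps/2)^{|A'|}.
\]
If $|A'|=5$, then $\Phi=1+O(\eps^3)$, so
$\mathcal M(\log\Phi)\geq\eps^5/16-O(\eps^6)$.

Suppose that $|A'|=4$.  The points are in convex position, so two of the
$\kappa_a$ are positive and two are negative.  No two sum to zero, since
otherwise $A'$ would be a trapezoid.  It follows that $\kappa_a=\kappa_b$ for
at most one pair $\{a,b\}$, and only this pair can give terms with
$|\sigma|=2$.  Therefore $\Phi-1$ is either $O(\eps^3)$ or
\[
 \tfrac12\eps^2\cos\bigl(\kappa_a\ip{a-b}x\bigr)+O(\eps^3).
\]
In both cases $\mathcal M((\Phi-1)^2)\leq\eps^4/8+O(\eps^5)$.  Expanding the
logarithm gives
\[
 \mathcal M(\log\Phi)\geq\frac{\eps^4}8-\frac{\eps^4}{16}-O(\eps^5).
\]
Any sufficiently small $\eps$ now works.
\end{proof}

\begin{proposition}[Biased random sets]\label{prop:strict}
Under the hypothesis of Theorem~\ref{thm:strict}, there is an $\eta>0$ such
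that $F_{P,n-1}(N)\leq CN^{1-(1+\eta)/(mn)}$ for infinitely many $N$.
\end{proposition}

\begin{proof}
Take $A'$, $\kappa$, $\eps$, and $\Phi$ from Lemma~\ref{lem:bias}.  Fix a large
integer $M\geq\max\{64,2^m\}$, let $J\to\infty$, and put $L=M^{2J}$.  Define
\[
 p_a(t)=\prod_{j=1}^J\bigl(1+\eps\cos(\kappa_aM^{-j}t)\bigr)\quad(a\in A'),
 \qquad
 p_a=1\quad(a\in A\setminus A').
\]
Then $0<p_a\leq2^J$.  The derivative of $\log p_a$ is bounded independently of
$J$, so $p_a(\lfloor t\rfloor)\geq cp_a(t)$.

Expand $\prod_ap_a(r+\ip ax)$ in exponentials of $r$.  The coefficients have
total absolute value at most $2^{5J}$, and the frequencies are
\[
 \sum_{j=1}^J(\sigma^{(j)}\cdot\kappa)M^{-j},
 \qquad\sigma^{(j)}\in\{-1,0,1\}^{A'}.
\]
For large $M$, the first nonzero summand dominates.  So a frequency vanishes
exactly when every $\sigma^{(j)}$ lies in $\Sigma$.  Otherwise its absolute
value is between $cM^{-J}$ and $1$.  Summing geometric series gives
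\begin{equation}\label{eq:riesz}
 \frac1L\sum_{r=1}^L\prod_{a\in A}p_a(r+\ip ax)
 =\prod_{j=1}^J\Phi(M^{-j}x)+O(2^{5J}M^{-J}).
\end{equation}
The error tends to zero uniformly in $x$.  Since $\kappa_a\neq0$, the same
expansion shows that $p_a$ has sum at most $2L$ over any $L$ consecutive
integers when $J$ is large.

Let $\mu=\mathcal M(\log\Phi)>0$.  Since $LM^{-j}\geq M^J$ for $j\leq J$, the
function $\sum_j\log\Phi(M^{-j}x)$ has average at least $\mu J/2$ over
$[0,L]^n$ for large $J$.  It never exceeds $CJ$, so it is at least $\mu J/4$ on
a set of measure $cL^n$.  Put $\eta=\mu/(8\log M)$.  We obtain a set
$T\subset[0,L]^n$ of at least $cL^n$ points, in distinct cells, on which the
left side of \eqref{eq:riesz} is at least $L^\eta/2$.

Set $\rho=L^{-(1+\eta)/m}$; then $\rho p_a\leq1$ because $M\geq2^m$.  Form sets
$D_a\subset\Z\cap[-CL,CL]$, for $a\in A$, by putting each integer $t$ in $D_a$
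with probability $\rho p_a(t)$, all choices being independent.  For $x\in T$,
call $r\in\{1,\ldots,L\}$ \emph{good} if
$\lfloor r+\ip ax\rfloor\in D_a$ for every $a$.  For fixed $x$, these $L$
events are independent.  Their probabilities sum to at least
$c\rho^mL^{1+\eta}=c$.  Thus each $x\in T$ has a good radius with probability
at least $c$.  It follows that, with probability at least $c$, at least $cL^n$
points of $T$ have a good radius.  Also, $\mathbb E\sum_a|D_a|\leq C\rho L$.
By Markov's inequality, some outcome has both $cL^n$ such points and
$\sum_a|D_a|\leq C\rho L$.

If $r$ is good for $x$, then the boundary of $x+rP$ lies in a box of side $CL$
and in the union of the slabs
\[
 \{y:\lfloor\ip ay\rfloor=t\}\qquad(a\in A,\ t\in D_a).
\]
Each slab meets at most $CL^{n-1}$ cells of the box.  Lemma~\ref{lem:round}
gives $F_{P,n-1}(L^n)\leq C\rho L^n$, as required.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:range}]
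Theorem~\ref{thm:range}(a) follows from Lemma~\ref{lem:flag} and
Propositions~\ref{prop:lower} and~\ref{prop:digits}.  Write $\beta=\beta(P,k)$.
Proposition~\ref{prop:upper} gives $F_{P,k}(N)\leq N^{\beta+o(1)}$, and hence
\[
 \beta\geq1-\frac{n-k}{n(n+1)}>0.
\]
Applied to $P-z$, this bound and Lemma~\ref{lem:generic} prove
Theorem~\ref{thm:range}(b).  The excluded points $z$ lie in countably many
hyperplanes because $K$ is countable.

Lemma~\ref{lem:transfer} and Proposition~\ref{prop:lower} give
$F_{P,k}(N)\geq c_\alpha N^\alpha$ whenever $0<\alpha<\min\{\beta,1\}$.
Comparison with Proposition~\ref{prop:digits} forces $\beta\leq1-\theta/n<1$.
Thus $F_{P,k}(N)=N^{\beta+o(1)}$.  In the algebraic case, the same two results
apply with $\alpha=\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Proposition~\ref{prop:digits} supplies the upper bounds.  In cases (a) and (b),
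Lemma~\ref{lem:round} lets us assume that $\Delta$ has rational vertices.
Since $\lambda(X)\geq H(X)/n$, Lemmas~\ref{lem:product} and~\ref{lem:sum} give
$\beta(P,k)\geq1-\theta/n$.  Now apply Theorem~\ref{thm:main}.  In case (c),
use Lemma~\ref{lem:split} and Proposition~\ref{prop:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
The strict inequality follows from Proposition~\ref{prop:strict} and
Theorem~\ref{thm:main}.

For a polygon, the set $A$ is split if it is a triangle or a trapezoid, and
then Theorem~\ref{thm:sharp}(c) gives equality.  In all other cases the strict
inequality applies.  The sides of the polar are perpendicular to the vertex
vectors of $P$.  So two of them are parallel exactly when the origin lies on a
diagonal of $P$.

Regular simplices, cubes, and cross-polytopes are covered by
Theorem~\ref{thm:sharp}.  The other regular polytopes are the polygons with at
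least five sides, the dodecahedron, the icosahedron, and the $24$-, $120$-, and
$600$-cells.  This list is closed under polarity, so it suffices to find five
coplanar vertices in each.  The dodecahedron and the $120$-cell have pentagonal
faces.  The neighbors of a vertex form a pentagon in the icosahedron and an
icosahedron in the $600$-cell.  The vertices $\pm e_i\pm e_j$ of the $24$-cell
include the hexagon $\{e_i-e_j:i,j\leq3,\ i\neq j\}$.
\end{proof}

\section{Remarks and related work}

Three questions remain open here.  First, we cannot evaluate \eqref{eq:beta}
for every polytope.  For the boundary of the regular pentagon, our results give
$5/6\leq\beta<9/10$.  The infimum is of the same kind as the sum-difference
exponents of Katz and Tao \cite{KatzTao}, which are unknown even in simple
cases; see \cite{GreenRuzsa,Tao}.  Second, we do not know whether the factor
$N^{o(1)}$ in Theorem~\ref{thm:main} can be replaced by a constant, either in
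the upper bound in general or in the lower bound for transcendental vertices.
Third, for $n\geq3$ we do not know whether $\beta(P,n-1)=1-1/(mn)$ forces $A$
to be split.  The triangular prism centered at its barycenter is covered by
neither Theorem~\ref{thm:sharp} nor Theorem~\ref{thm:strict}.

The authors of \cite{CKVW} remark that their lower bound for general polytopes
is probably not sharp, and they ask about polytopes that approach a ball.  In
the finite problem, Theorem~\ref{thm:range}(b) shows that the corresponding
bound is attained for almost every center.  In particular, polytopes
arbitrarily close to a ball can have the same exponent as a simplex.

Stotz and B\"olcskei \cite{StotzBolcskei} prove an entropy formula, analogous
to Theorem~\ref{thm:main}, for the degrees of freedom of almost every
interference channel.  The case $e=0$ of Lemma~\ref{lem:linear} is the
cut-and-project construction of Meyer \cite{Meyer}.  For Hausdorff dimension,
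Chang, Cs\"ornyei, H\'era, and Keleti \cite{CCHK} show that the sharp bound is
the same for all polytopes with the origin in their interior.  Maximal
inequalities for cube skeletons are due to Olivo and Shmerkin
\cite{OlivoShmerkin}.  Further background can be found in Keleti's survey
\cite{Keleti}.

\end{document}
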